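\documentclass[aps,pra,reprint,longbibliography]{revtex4-2}
\usepackage{amsmath,amssymb,bm,physics,hyperref}

\begin{document}

\title{Tunable dipolar interactions for molecular Bose-Einstein condensates without microwave polarization calibration}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Control of the dipolar interaction in condensates of microwave-shielded molecules is limited by polarization errors, which enter the interaction at first order. Here, we show theoretically that this sensitivity can be removed without knowing the polarizations. No waveform confined to two polarizations can do so. With three antennas, each carrying one dressing tone and one light-shift tone, the residual interaction becomes second order in all polarization errors, while the shielding core stays repulsive. For sodium-rubidium molecules and a $10^\circ$ misalignment, the leading-order residual dipolar length falls from 81~nm to 1.6~nm when the frequency scales are well separated. We also prove that, given enough peak power, a single pulsed waveform makes the residual arbitrarily small even for large errors. The results hold in the standard four-level model of microwave shielding and concern the interaction potential; loss rates are not calculated.
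\end{abstract}

\maketitle

\section*{Introduction}

Bose-Einstein condensates (BECs) of polar molecules offer a dipole-dipole interaction (DDI) whose strength, sign and anisotropy can all be set by external fields. They were made possible by microwave shielding, which protects colliding molecules with a repulsive core~\cite{karman2018,lassabliere2018}. Building on a proposal that used a static field~\cite{gorshkov2008}, double microwave dressing balances the DDI of a $\sigma^+$ field against that of a $\pi$ field~\cite{karman2025,deng2025}. This technique has produced BECs and self-bound droplets of NaCs~\cite{bigagli2024,zhang2026} and of NaRb~\cite{shi2026}.

However, the balance is fragile. In the NaRb experiment of Shi \textit{et al.}~\cite{shi2026}, the angle between the two fields could only be placed between $2.7^\circ$ and $9.9^\circ$. The authors identified this uncertainty as the main obstacle to canceling the DDI and to predicting the gas-to-droplet transition. Deng \textit{et al.}~\cite{deng2026} have since developed a Floquet theory that gives the residual DDI for a known misalignment, and J\'o\'zwiak \textit{et al.}~\cite{jozwiak2026} have examined the effect of imperfect polarizations on loss. The remedy used so far is to measure the error and correct the field~\cite{yuan2025}, which has reached an ellipticity of $0.5(2)^\circ$~\cite{zhang2026}. Whatever error is left still enters linearly. Schemes based on static electric fields offer a different route~\cite{wang2026,ho2026,jung2026}.

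In this work, we remove the linear dependence using microwaves alone. We first show that this is impossible with two polarizations. We then construct a six-tone field whose residual DDI is quadratic in every polarization error, and a pulsed field whose residual is arbitrarily small. Neither depends on the actual polarizations. We draw on the time averaging of the DDI~\cite{giovanazzi2002} and, for the pulsed field, on the ensemble control method of Li and Khaneja~\cite{li2006}. The work is analytical. It improves the interaction control of Ref.~\cite{shi2026} at the level of theory and reports no new condensate.

\section*{Microwave dressing with unknown polarizations}

As in Refs.~\cite{deng2025,deng2026}, we keep the $J=0$ state $\ket g$ and three degenerate $J=1$ states, and make the rotating-wave approximation. A $J=1$ state is labeled by a Cartesian vector in $\mathbb C^3$. Antenna $k=1,2,3$ carries a signal $f_k(t)$ and produces a complex unit polarization $\bm m_k$ at the molecules. With $\hbar=1$,
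\begin{equation}
H(t)=\sum_k f_k(t)\ketbra{\bm m_k}{g}+\text{h.c.}
\label{eq:H}
\end{equation}
The Rabi frequencies $2|f_k|$ are known, for example from dressed-state spectroscopy. The matrix $M=(\bm m_1,\bm m_2,\bm m_3)$ is unknown and is taken to be the same at all drive frequencies. Two molecules interact through
\begin{equation}
V=\frac{C_d}{r^3}\sum_{a,b}\Theta_{ab}\ketbra{a,g}{g,b}+\text{h.c.},
\label{eq:V}
\end{equation}
where $\Theta=1-3\hat{\bm r}\hat{\bm r}^T$, $C_d=d_0^2/(12\pi\varepsilon_0)$, and $d_0$ is the permanent dipole moment.

We consider signals that are periodic up to a common phase. A dressed molecule occupies a Floquet state $(\psi_g,\bm\psi_e)$, with dipole amplitude $\bm d=\psi_g^*\bm\psi_e$. Denoting the time average by a bar, we define
\begin{equation}
P=\overline{\bm d\bm d^\dagger},\qquad Q=\operatorname{Re}P-\tfrac13(\operatorname{tr}P)\,1 .
\end{equation}
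The first-order energy of a pair is $2C_d\operatorname{tr}(\Theta P)/r^3$. Through second order in $V$, the effective potential is therefore
\begin{equation}
V_{\rm eff}(\bm r)=\frac{C_6(\hat{\bm r})}{r^6}-\frac{6C_d}{r^3}\,\hat{\bm r}\cdot Q\hat{\bm r}.
\label{eq:Veff}
\end{equation}
We measure the residual DDI by the operator norm $\|Q\|$. The aim is to make it small while keeping $C_6$ positive and of fixed size.

The Hamiltonian in Eq.~\ref{eq:H} has a useful symmetry. For any $3\times3$ unitary $U$, replacing $M$ by $UM$ only changes the basis of the $J=1$ states, so
\begin{equation}
P(UM)=UP(M)U^\dagger .
\label{eq:cov}
\end{equation}
If $P$ is proportional to the identity, all unitary errors are harmless. We accordingly write $M=Ue^{h}$ with $h$ Hermitian. The columns of $U$ are the symmetrically orthonormalized polarizations~\cite{lowdin1950}. With
\begin{equation}
\kappa=\max_{j\ne k}|\bm m_j^\dagger\bm m_k|,
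\end{equation}
we have $h_{jk}=\bm m_j^\dagger\bm m_k/2+O(\kappa^2)$ for $j\neq k$, and $h_{kk}=O(\kappa^2)$.

\section*{Limit of double microwave dressing}

Suppose that the field contains only two independent polarizations, $\bm m_\sigma$ and $\bm m_\pi$. The unit vector $\bm n\propto(\bm m_\sigma\times\bm m_\pi)^*$ is then a dark state. Its degree of linear polarization is
\begin{equation}
\gamma=|\bm n\cdot\bm n|=
\frac{|(\bm m_\sigma\!\cdot\bm m_\sigma)(\bm m_\pi\!\cdot\bm m_\pi)-(\bm m_\sigma\!\cdot\bm m_\pi)^2|}{1-|\bm m_\sigma^\dagger\bm m_\pi|^2},
\end{equation}
where the dot product involves no complex conjugation.

\textit{Result 1.} For every waveform in these two polarizations, a molecule dressed starting from $\ket g$ satisfies
\begin{equation}
\|Q\|\ge\frac{\gamma}{3}\operatorname{tr}P .
\label{eq:floor}
\end{equation}

To see this, choose a phase and axes such that $\bm n=(\cos\chi,i\sin\chi,0)$ and $\gamma=\cos2\chi$. The dark state is never populated, so $\bm n^\dagger\bm d=0$ and $(1+\gamma)P_{xx}=(1-\gamma)P_{yy}$. Hence $\frac23\gamma\operatorname{tr}P=(1-\gamma)Q_{yy}-(1+\gamma)Q_{xx}\le2\|Q\|$.

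For an ellipticity angle $\xi$ of the $\sigma^+$ field, $\gamma=|\sin2\xi|$. For a tilt $\vartheta$ of the $\pi$ field, $\gamma=\sin^2\vartheta/(2-\sin^2\vartheta)$. Such errors are known to spoil two-tone cancellation~\cite{karman2025,deng2026}. Equation~\ref{eq:floor} shows that extra tones and pulse shaping cannot restore it at nonzero $\operatorname{tr}P$, and that the dependence on $\xi$ always stays linear. A third independently driven polarization is required.

\section*{Self-correcting dressing with six tones}

We use three nominally orthogonal antennas, such as the three loops of Ref.~\cite{shi2026}, with signals
\begin{equation}
f_k(t)=e^{-i\Delta_kt}\left[a_k+\sqrt{k\omega L_k}\;e^{-ik\omega t}\right].
\label{eq:six}
\end{equation}
Here $\Delta_k=\Delta+p_k\delta$ with $(p_1,p_2,p_3)=(0,1,4)$, and $\omega=N\delta$ with $N$ an integer. The first tone dresses the molecule. The second is far blue detuned. It lowers the state $\ket{\bm m_k}$ by $L_k$ and raises $\ket g$ by the same amount.

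Because both tones come from the same antenna, the light shift has the same polarization error as the drive. Consider an eigenvector of $e^h$ with eigenvalue $\sigma$, and take $L_k=L$. The drive along this direction is multiplied by $\sigma$, and the detuning becomes $S+L\sigma^2$, where $S$ collects its other contributions. For weak dressing, the induced dipole is proportional to $\sigma/(S+L\sigma^2)$. This is stationary at $\sigma=1$ when $L=S$. In the Supplementary materials, we prove that the compensation can be made exact at first order for strong dressing and at finite $\delta$ and $\omega$.

\textit{Result 2.} Fix $L>0$. Take any sufficiently small $\delta>0$ outside a discrete set, and then any sufficiently large $N$. There exist real $a_k$, $L_k$ and $\Delta$, all independent of $M$, and constants $K,\kappa_0>0$, such that every $M$ with $\kappa\le\kappa_0$ has a dressed state with
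\begin{equation}
\|Q\|\le K\kappa^2,\qquad C_6(\hat{\bm r})>0.24\,\frac{C_d^2}{L}
\label{eq:main}
\end{equation}
in all directions. As $N\to\infty$ and then $\delta\to0$, the parameters tend to
\begin{equation}
L_k=L,\qquad a_k=\frac{2L}{\sqrt3},\qquad\Delta=-4L.
\label{eq:magic}
\end{equation}

The unitary part of the error is unrestricted. In particular, $Q$ vanishes exactly for any three orthogonal polarizations, whatever their ellipticities and relative phases.

We call the limit in Eq.~\ref{eq:magic} the slow-beat limit. There, the dressing tones are resonant with the light-shifted transition, and the occupied state lies $2L$ above the nearest dressed level. The residual has the closed form
\begin{equation}
12\,U^\dagger PU=1-\tfrac23h^2+\tfrac1{18}(h^2)_{\rm off}+\tfrac7{36}\operatorname{tr}h^2+O(\kappa^3),
\label{eq:second}
\end{equation}
where ``off'' denotes the off-diagonal part. For any combination of errors, this gives
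\begin{equation}
\|Q\|\le\frac{5\kappa^2}{144}+O(\kappa^3).
\label{eq:worst}
\end{equation}
Errors in the antenna powers also drop out at first order in this limit.

\section*{Cancellation to arbitrary accuracy}

Second order is not a fundamental limit, and the errors need not be small. Fix $0<\sigma_0\le1$, and let $\mathcal K$ be the set of all $M$ with unit columns whose smallest singular value is at least $\sigma_0$. Any three linearly independent polarizations belong to such a set. We call a dressed state nonresonant if the quasienergy of two molecules in that state is nondegenerate.

\textit{Result 3.} Take any continuous target waveform that has a nonresonant dressed state for $M=1$, and any tolerance. There is one piecewise constant waveform with the following property. For every $M=Ue^h$ in $\mathcal K$, it gives the same $P$ and $C_6(\hat{\bm r})$, within that tolerance, as the target gives with the orthonormal polarizations $U$.

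With three balanced tones as the target, $\|Q\|$ becomes arbitrarily small throughout $\mathcal K$, while $C_6>0.24\,C_d^2/L$. If the antennas are linearly polarized, $U$ is real. Ideal double microwave dressing can then serve as the target, and its potential is recovered up to a rigid rotation or reflection. The construction places no bound on the peak Rabi frequency, so it establishes what is possible within Eq.~\ref{eq:H}.

\section*{Tunable dipolar interaction and the gas-to-droplet transition}

To relate $Q$ to the condensate, we use the Gross-Pitaevskii description adopted in Ref.~\cite{shi2026} and restore $\hbar$. The interaction in momentum space is $4\pi\hbar^2a_s/m+8\pi C_d\,\hat{\bm k}\cdot Q\hat{\bm k}$, with $a_s$ the scattering length and $m$ the molecular mass. It is nonnegative, which excludes a self-bound state, as long as $a_s$ is at least the dipolar length
\begin{equation}
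a_{dd}=2\ell\,|\lambda_{\min}(Q)|,\qquad\ell=mC_d/\hbar^2 .
\end{equation}
Here $\lambda_{\min}$ is the lowest eigenvalue. For NaRb, $d_0=3.2$~D and $\ell=5.6~\mu$m.

Consider a tilt $\vartheta$ of the $z$ antenna toward $x$. In the slow-beat limit, double dressing at its nominal cancellation point gives
\begin{equation}
Q_{xz}=\frac\tau3\left(1-\frac{4\tau}3\right)\vartheta+O(\vartheta^2),
\label{eq:dual}
\end{equation}
where $\tau=\operatorname{tr}P=0.156$ for the parameters of Ref.~\cite{shi2026}. For six tones, Eq.~\ref{eq:second} gives instead
\begin{equation}
Q=\frac{\vartheta^2}{72}\left(\hat{\bm y}\hat{\bm y}^T-\tfrac13\right)+O(\vartheta^3).
\label{eq:tilt}
\end{equation}
Table~\ref{tab} compares the leading terms. It also includes a phase error between the crossed loops that produces a $5^\circ$ ellipticity, the value estimated in Ref.~\cite{shi2026} after a 1~mm fall.

\begin{table}
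\caption{\textbf{Residual DDI for NaRb.} The entries are leading-order values in the slow-beat limit.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{llcc}
Error & Dressing & $\|Q\|$ & $a_{dd}$ (nm)\\ \hline
$10^\circ$ tilt & double & $7.2\times10^{-3}$ & 81\\
 & six-tone & $2.8\times10^{-4}$ & 1.6\\
Phase error & double & $9.0\times10^{-3}$ & 101\\
 & six-tone & 0 & 0
\end{tabular}
\end{ruledtabular}
\end{table}

The gain does not come from a weaker core. Choosing $L=2\pi\times8$~MHz reproduces the 16~MHz dressed-state gap of the experiment. For orthogonal antennas, the core size $R_6=(mC_6/\hbar^2)^{1/4}$ is then about 97~nm or more in every direction, comparable to the 87~nm quoted in Ref.~\cite{shi2026}. An isotropic core has $a_s=0.676R_6$, so the core alone gives $a_s\gtrsim65$~nm. A $10^\circ$ tilt thus brings double dressing to the scale of the droplet transition, whereas it leaves the six-tone gas a factor of about 40 below it.

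At this uncorrected tilt, the six-tone field has $\|Q\|/\operatorname{tr}P=1.1\times10^{-3}$. By Eq.~\ref{eq:floor}, even the calibrated $0.5^\circ$ ellipticity of Ref.~\cite{zhang2026} leaves at least $5.8\times10^{-3}$ in any two-polarization scheme.

The DDI can now be introduced through the tone amplitudes. In the slow-beat limit, setting the three $J=1$ populations to $(1-\zeta,1-\zeta,1+2\zeta)/6$ gives
\begin{equation}
Q=\frac\zeta4\left[\operatorname{Re}(\bm m_3\bm m_3^\dagger)-\tfrac13\right]+O(\kappa^2+\kappa|\zeta|).
\label{eq:tune}
\end{equation}
For linear $\bm m_3$, the interaction is dipolar when $\zeta>0$ and anti-dipolar when $\zeta<0$, with $a_{dd}$ reaching 65~nm at $\zeta\approx-0.035$. To first order, a polarization error now changes only a fraction of the intended DDI. In double dressing, it changes a fraction of the much larger interactions that are being balanced.

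\section*{Discussion}

The linear sensitivity that limited the NaRb experiment is unavoidable with two polarizations, but it is not intrinsic to microwave shielding. Since the corrective waveform does not depend on $M$, it also works where $M$ varies across a cloud or along a time-of-flight path. A correction applied at the antennas can in general be exact at only one position.

The main cost is power. For $L=2\pi\times8$~MHz and $\omega=2\pi\times100$~MHz, the auxiliary Rabi frequencies would be 57, 80 and 98~MHz, compared with a maximum of 25~MHz in Ref.~\cite{shi2026}. Scaling all frequencies down leaves $Q$ unchanged but lowers the gap. Our proof does not quantify how large $N$ must be, or the range $\kappa_0$ that is free of multiphoton resonances. Table~\ref{tab} should therefore be read as an asymptotic comparison.

Several effects lie outside the model. Frequency dependence of $M$, splittings within $J=1$, counter-rotating terms and coupling to $J=2$ can each restore a linear term in proportion to their size. In addition, a repulsive core does not by itself guarantee a long lifetime. Photon exchange between tones causes loss~\cite{karman2025}, and the instantaneous polarization can come close to linear, for which single-field shielding is poor~\cite{karman2019}. The multichannel method of Ref.~\cite{deng2026} is suited to evaluating these rates. If they are acceptable, the gas-to-droplet transition could be located from Rabi frequencies and detunings, with only a rough knowledge of the polarizations.

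\begin{thebibliography}{99}
\bibitem{karman2018} T. Karman and J. M. Hutson, Phys. Rev. Lett. \textbf{121}, 163401 (2018).
\bibitem{lassabliere2018} L. Lassabli\`ere and G. Qu\'em\'ener, Phys. Rev. Lett. \textbf{121}, 163402 (2018).
\bibitem{gorshkov2008} A. V. Gorshkov \textit{et al.}, Phys. Rev. Lett. \textbf{101}, 073201 (2008).
\bibitem{karman2025} T. Karman \textit{et al.}, PRX Quantum \textbf{6}, 020358 (2025).
\bibitem{deng2025} F. Deng \textit{et al.}, Nat. Commun. \textbf{16}, 11219 (2025).
\bibitem{bigagli2024} N. Bigagli \textit{et al.}, Nature \textbf{631}, 289 (2024).
\bibitem{zhang2026} S. Zhang \textit{et al.}, Nature \textbf{651}, 601 (2026); arXiv:2507.15208.
\bibitem{shi2026} Z. Shi, Z. Huang, F. Deng, W.-J. Jin, S. Yi, T. Shi, and D. Wang, Nat. Phys. (2026), doi:10.1038/s41567-026-03362-9. Values are quoted from arXiv:2508.20518.
\bibitem{deng2026} F. Deng, X. Hu, S. Yi, and T. Shi, arXiv:2607.03179.
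\bibitem{jozwiak2026} H. J. J\'o\'zwiak, I. Stevenson, S. Will, and T. Karman, arXiv:2606.09636.
\bibitem{yuan2025} W. Yuan \textit{et al.}, arXiv:2505.08773.
\bibitem{wang2026} R. R. W. Wang, arXiv:2601.21928.
\bibitem{ho2026} C. J. Ho, J. Dutta, B. Mukherjee, J. M. Hutson, and M. R. Tarbutt, arXiv:2602.03225.
\bibitem{jung2026} J. Jung \textit{et al.}, arXiv:2608.31116.
\bibitem{giovanazzi2002} S. Giovanazzi, A. G\"orlitz, and T. Pfau, Phys. Rev. Lett. \textbf{89}, 130401 (2002).
\bibitem{li2006} J.-S. Li and N. Khaneja, Phys. Rev. A \textbf{73}, 030302 (2006); N. Khaneja and J.-S. Li, arXiv:quant-ph/0510012.
\bibitem{lowdin1950} P.-O. L\"owdin, J. Chem. Phys. \textbf{18}, 365 (1950).
\bibitem{karman2019} T. Karman and J. M. Hutson, Phys. Rev. A \textbf{100}, 052704 (2019).
\bibitem{kato} T. Kato, \textit{Perturbation Theory for Linear Operators} (Springer, Berlin, 1966), Chap. II.
\bibitem{goldman2014} N. Goldman and J. Dalibard, Phys. Rev. X \textbf{4}, 031027 (2014).
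\end{thebibliography}

\renewcommand{\theequation}{S\arabic{equation}}
\setcounter{equation}{0}

\section*{Supplementary materials}

\subsection{Continuity of the effective potential}

We remove the common phase of the signals by a rotating frame, which leaves $V$ and $P$ unchanged. Let $T$ be the period and $\mathcal U(t)$ the one-molecule propagator, with $\mathcal U(T)\phi=e^{-iET}\phi$. Define $\Phi=\phi\otimes\phi$, $\mathcal U_2=\mathcal U\otimes\mathcal U$ and $B=e^{2iET}\mathcal U_2(T)$. Nonresonance means that the eigenvalue 1 of $B$ is simple.

With $\tilde V=\mathcal U_2^\dagger V\mathcal U_2$, the pair propagator over one period is $e^{-2iET}B$ times the time-ordered exponential of $-i\tilde V$. We expand the logarithm of its eigenvalue to second order. Writing $z(t)=(1-\Phi\Phi^\dagger)\tilde V(t)\Phi$ and $Z=\int_0^Tz\,dt$, we obtain
\begin{align}
\frac{C_6}{r^6}=\frac1T\operatorname{Im}\Big[&\int_0^T\!dt\int_0^t\!dt'\,z(t)^\dagger z(t')\nonumber\\
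&+Z^\dagger B(1-B)^{-1}Z\Big],
\label{eq:C6def}
\end{align}
where the inverse is taken on the complement of $\Phi$. This is the usual Floquet sum over intermediate pair states. The sidebands of $\Phi$ itself cancel in pairs.

Suppose that a sequence of propagators converges at $t=T$ and in $L^1[0,T]$, and that the limit is nonresonant. Then $\phi\phi^\dagger$ and the inverse in Eq.~\ref{eq:C6def} converge. All integrands are bounded products of propagators, so $P$ and $C_6$ converge as well. Uniform convergence over a compact set of parameters carries over in the same way.

\subsection{Orthonormal polarizations and the shielding core}

We first study the light-shift Hamiltonian
\begin{align}
H_\infty=\sum_k\Big[&L_k\big(\ketbra g-\ketbra{\bm m_k}\big)\nonumber\\
&+\big(a_ke^{-i\Delta_kt}\ketbra{\bm m_k}{g}+\text{h.c.}\big)\Big],
\label{eq:Hinf}
\end{align}
which is derived from Eq.~\ref{eq:six} in the next subsection. We parametrize it by $s_k>0$, $L_k\ge0$ and $S_k=S+p_k\delta>0$, through
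\begin{align}
W_k&=S_k+L_k,& a_k&=s_kW_k,\nonumber\\
E&=\textstyle\sum_k(L_k+s_k^2W_k),& \Delta_k&=S_k-E.
\label{eq:param}
\end{align}
For $M=1$, it becomes a constant $H_0$ in the frame where each $\ket k$ rotates at $\Delta_k$. Direct substitution gives
\begin{equation}
E-H_0=\sum_kW_k\big(\ket k-s_k\ket g\big)\big(\bra k-s_k\bra g\big).
\end{equation}
The highest dressed state is thus proportional to $\ket g+\sum_ks_k\ket k$. Since the $\Delta_k$ are distinct,
\begin{equation}
P_{jk}=\delta_{jk}\,\frac{s_k^2}{(1+\sum_ls_l^2)^2}.
\label{eq:Pideal}
\end{equation}
The gaps $G_a>0$ to the other three states are the eigenvalues of $\mathsf G_{lm}=W_l\delta_{lm}+s_ls_mW_m$.

Nonresonance requires that no $G_a$ or $G_a+G_b$ be an integer multiple of $\delta$. If the parameters are analytic in $\delta$ near zero, the gaps can be labeled analytically~\cite{kato}. The ratios $G_a/\delta$ and $(G_a+G_b)/\delta$ are then strictly monotonic for small $\delta>0$. Hence resonances occur only on a discrete set.

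Now take $s_k^2=1/3$ and let $W_k\to W$ as $\delta\to0$. In the rotating frame, $V$ contains only the frequencies $0$ and $\Delta_j-\Delta_k$. The second-order sum is finite, and it tends to the time average of the static result for the drive direction
\begin{equation}
\bm u=\frac1{\sqrt3}\big(e^{-ip_1\delta t},e^{-ip_2\delta t},e^{-ip_3\delta t}\big).
\label{eq:u}
\end{equation}
For $M=U$, the only change is $\Theta\to\Theta'=U^\dagger\Theta U$.

The static eigenstates are $\ket\pm=(\ket g\pm\ket{\bm u})/\sqrt2$, separated by $2W$, and two dark states midway between them. Write $\Theta'\bm u=\alpha\bm u+\bm w$ with $\bm w\perp\bm u$. Then
\begin{align}
\frac{r^3}{C_d}V\ket{++}={}&\frac\alpha2\big(\ket{++}-\ket{--}\big)\nonumber\\
&+\frac1{2\sqrt2}\sum_\pm\big(\ket{\bm w,\pm}+\ket{\pm,\bm w}\big).
\end{align}
The states $\ket{\bm w,+}$, $\ket{\bm w,-}$ and $\ket{--}$ lie $W$, $3W$ and $4W$ below $\ket{++}$. Therefore
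\begin{equation}
\frac{WC_6}{C_d^2}=\frac{\overline{|\bm w|^2}}3+\frac{\overline{\alpha^2}}{16}
=\frac{\overline{|\Theta'\bm u|^2}}3-\frac{13}{48}\overline{\alpha^2}.
\end{equation}
We have $\operatorname{tr}\Theta'=0$ and $\operatorname{tr}\Theta'^2=6$, and the six differences $p_j-p_k$ with $j\ne k$ are distinct. It follows that $\overline{|\Theta'\bm u|^2}=2$ and $\overline{\alpha^2}=\frac19\sum_{j\ne k}|\Theta'_{jk}|^2\le\frac23$. For $W=2L$,
\begin{equation}
0.24<\frac{35}{144}\le\frac{LC_6}{C_d^2}\le\frac13
\label{eq:C6}
\end{equation}
for every $U$ and $\hat{\bm r}$. By compactness, the bound $0.24$ also holds for all sufficiently small nonresonant $\delta$.

\subsection{Light shift of the auxiliary tones}

We use the standard high-frequency transformation~\cite{goldman2014} at fixed $\delta$. For the signals in Eq.~\ref{eq:six}, write $H=H_s(t)+\sqrt\omega\,X(\omega t,t)$. Here $H_s$ contains the dressing tones, and
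\begin{equation}
X(\theta,t)=\sum_k\sqrt{kL_k}\,e^{-i\Delta_kt-ik\theta}\ketbra{\bm m_k}{g}+\text{h.c.}
\end{equation}
Let $Y$ be the antiderivative of $X$ in $\theta$ with zero mean. The substitution $\psi=\exp(-iY/\sqrt\omega)\psi'$ gives
\begin{equation}
H'=H_s+\tfrac i2[Y,X]+O(\omega^{-1/2}).
\end{equation}
The $\theta$ average of $\frac i2[Y,X]$ is $\sum_kL_k(|\bm m_k|^2\ketbra g-\ketbra{\bm m_k})$. The oscillating remainder changes the propagator by $O(1/\omega)$, as one integration by parts shows. Gr\"onwall's inequality then implies that the propagator tends to that of $H_\infty$, uniformly over the period $2\pi/\delta$, with error $O(\omega^{-1/2})$.

These estimates also hold when the real parameters, including the real and imaginary parts of $M$, range over a small complex neighborhood. By Cauchy's formula, all parameter derivatives converge too. The projector onto a simple eigenvalue is analytic, so the same is true of $P$ and its derivatives.

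\subsection{First-order response and proof of Result 2}

\textit{Symmetry.} Let $N\ge9$ and $D=\operatorname{diag}(e^{-2\pi ip_k/N})$. A time shift by $2\pi/\omega$ replaces $M$ by $MD$, up to a common phase. It changes neither quasienergies nor time averages. Together with Eq.~\ref{eq:cov}, this gives $P(D^\dagger MD)=D^\dagger P(M)D$ for a nondegenerate dressed state near $M=1$.

The differences $0,\pm1,\pm3,\pm4$ are distinct modulo $N$. Hence $P(1)$ is diagonal, and an off-diagonal element $h_{jk}$ affects only $P_{jk}$ at first order:
\begin{equation}
P_{jk}=\tfrac1{12}R_{jk}h_{jk}+O(\kappa^2),\qquad j\ne k.
\end{equation}
The diagonal elements change by $O(\kappa^2)$. Since $f_k(-t)=f_k(t)^*$, we also have $P(M^*)=P(M)^*$, so $R_{jk}=R_{kj}$ is real. It is therefore enough to satisfy five real conditions,
\begin{equation}
P_{11}=P_{22}=P_{33},\qquad R_{12}=R_{13}=R_{23}=0,
\label{eq:five}
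\end{equation}
at $M=1$. They make $P(e^h)$ a multiple of the identity up to $O(\kappa^2)$, and Eq.~\ref{eq:cov} extends this to every $U$.

\textit{Response of $H_\infty$.} Set $s_k=s=1/\sqrt3$. In the frame of $H_0$, the element $h_{jk}$ adds the perturbation
\begin{equation}
h_{jk}e^{-i\nu t}\big[a_k\ketbra{j}{g}+a_j\ketbra{g}{k}-(L_j+L_k)\ketbra{j}{k}\big],
\end{equation}
where $\nu=S_k-S_j$. The ratio $\bm v=\bm\psi_e/\psi_g$ obeys
\begin{equation}
i\dot{\bm v}=H_{eg}+H_{ee}\bm v-\bm v\,(H_{gg}+H_{ge}\bm v),
\label{eq:ric}
\end{equation}
and the Floquet state is its periodic solution. We insert $v_l=s\,[1+\sum_{j\ne k}h_{jk}\,y^{jk}_le^{-i\nu t}]$ and linearize:
\begin{equation}
\big[(\mathsf G+\nu)\,\bm y^{jk}\big]_l=(S_k-L_j)\delta_{lj}-\tfrac13W_j.
\end{equation}
The matrix $\mathsf G$ is diagonal plus rank one. Using $W_j+\nu=S_k+L_j$, we find
\begin{align}
y^{jk}_l&=\frac{(S_k-L_j)\delta_{lj}-\mu_{jk}}{W_l+\nu},\nonumber\\
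\mu_{jk}&=\frac{2W_jS_k}{(W_j+\nu)\big[3+\sum_mW_m/(W_m+\nu)\big]}.
\end{align}
The element $P_{jk}$ is the time average of $e^{i\nu t}v_jv_k^*/(1+|\bm v|^2)^2$. Expanding it gives
\begin{equation}
R_{jk}=y^{jk}_j+y^{kj}_k-\frac13\sum_l\big(y^{jk}_l+y^{kj}_l\big).
\label{eq:R}
\end{equation}
This expression is exact in $\delta$ and analytic at $\delta=0$.

At $\delta=0$, put $x_l=S/W_l$. Then $\mu_{jk}=S/3$ and $y_l^{jk}=(2x_j-1)\delta_{lj}-x_l/3$, so
\begin{equation}
R_{jk}=x_j+x_k+\frac29(x_1+x_2+x_3)-\frac43 .
\label{eq:R0}
\end{equation}
Without light shifts, $x_l=1$ and $R_{jk}=4/3$, so three dressing tones alone remain sensitive at first order. All three coefficients vanish at $x_l=1/2$, that is, at $L_l=S$. If each pair $(j,k)$ is labeled by the remaining index, the Jacobian with respect to the $x_l$ has eigenvalues $8/3$, $-1$ and $-1$.

\textit{Finite frequencies.} Fix $S=L$. By the implicit function theorem, there are analytic functions $L_l(\delta)$ with $L_l(0)=L$ for which all $R_{jk}$ in Eq.~\ref{eq:R} vanish. Choose a small nonresonant $\delta$.

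We now fix $s_3=1/\sqrt3$ and regard Eq.~\ref{eq:five} as five equations for $(s_1,s_2,L_1,L_2,L_3)$. For $H_\infty$, we have just found a solution. By Eq.~\ref{eq:Pideal}, the first two equations do not involve the $L_l$ and have an invertible Jacobian in $(s_1,s_2)$. The full Jacobian is thus block triangular and invertible.

By the preceding subsection, the equations at finite $N$ converge to those of $H_\infty$ together with their derivatives. A nondegenerate zero persists under such a perturbation. Hence Eq.~\ref{eq:five} has a nearby exact solution for every sufficiently large $N$, which proves the bound on $Q$. The bound on $C_6$ follows from Eq.~\ref{eq:C6} and continuity, uniformly in $U$ and $\hat{\bm r}$. Finally, Eq.~\ref{eq:param} gives $W_k\to2L$ and $E\to5L$, which is Eq.~\ref{eq:magic}.

\subsection{Residual interaction in the slow-beat limit}

At each order in $h$, Eq.~\ref{eq:ric} is solved by applying $(\mathsf G+\nu)^{-1}$ to finitely many harmonics with $\nu=O(\delta)$. As $\delta\to0$, each Taylor coefficient of $P$ therefore tends to the time average for the instantaneous eigenstate.

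\textit{Six tones.} Take $M=e^h$ and the parameters of Eq.~\ref{eq:magic}. The eigenstate $(1,\bm v)$ satisfies
\begin{equation}
(E-4L+Le^{2h})\bm v=2Le^h\bm u,\quad E=3L+2L\,\bm u^\dagger e^h\bm v .
\end{equation}
We write $E-4L=Le^{2\eta}$ and $\langle A\rangle=\bm u^\dagger A\bm u$. These equations become
\begin{equation}
\bm v=e^{-\eta}\operatorname{sech}(h-\eta)\,\bm u,\quad
e^{2\eta}=1+2\langle\tanh(h-\eta)\rangle ,
\end{equation}
so $\eta=\langle h\rangle/2+O(h^2)$.

The dipole $\bm d=\bm v/(1+|\bm v|^2)$ has length $\frac12\operatorname{sech}(\ln|\bm v|)$. Neither its length nor its direction changes at first order. Power errors add diagonal elements to $h$ and shift $\ket g$, which changes $\eta$ but not this conclusion. Together with Eq.~\ref{eq:Pideal} and smoothness in the amplitudes, the absence of a linear term gives Eq.~\ref{eq:tune}.

With $\Pi=\bm u\bm u^\dagger$, the expansion to second order reads
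\begin{align}
4\bm d\bm d^\dagger={}&\Pi-\tfrac12\{h^2,\Pi\}+\tfrac12\langle h\rangle\{h,\Pi\}\nonumber\\
&+\big[\langle h^2\rangle-\tfrac54\langle h\rangle^2\big]\Pi+O(h^3).
\end{align}
At this order, the diagonal of $h$ can be dropped. A sum of three numbers from $\{0,1,4\}$ determines its terms, so the required time averages equal averages over independent phases:
\begin{align}
\overline\Pi&=\tfrac13,\qquad
\overline{\langle A\rangle\Pi}=\tfrac19(\operatorname{tr}A+A_{\rm off}),\nonumber\\
\overline{\langle h\rangle^2\Pi}&=\tfrac1{27}\big[\operatorname{tr}h^2+2(h^2)_{\rm off}\big].
\end{align}
Substitution gives Eq.~\ref{eq:second}.

To leading order, $|h_{jk}|\le\kappa/2$. The traceless diagonal part of $h^2$ then has norm at most $\kappa^2/6$, and $\|(h^2)_{\rm off}\|\le\kappa^2/2$. Neither unitary conjugation nor taking the real part increases the norm. Hence $12\|Q\|\le\frac23\cdot\frac{\kappa^2}6+\frac{11}{18}\cdot\frac{\kappa^2}2=\frac5{12}\kappa^2$ at this order, which is Eq.~\ref{eq:worst}. For a single tilt, $U$ is a rotation about $y$ and $h^2\simeq(\vartheta^2/4)(1-\hat{\bm y}\hat{\bm y}^T)$, which gives Eq.~\ref{eq:tilt}.

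\textit{Double dressing.} At nominal cancellation, the instantaneous coupling vector is
\begin{equation}
\bm a=\frac a{\sqrt3}\big[\hat{\bm x}+i\hat{\bm y}+(\hat{\bm z}+\vartheta\hat{\bm x})e^{-i\varphi}\big]+O(\vartheta^2),
\end{equation}
with $\varphi$ the beat phase. The dipole obeys $\bm d\bm d^\dagger=\bm a\bm a^\dagger/(\Delta^2+4|\bm a|^2)$. To first order, $|\bm a|^2=a^2(1+\frac23\vartheta\cos\varphi)$ and $\operatorname{Re}(a_xa_z^*)=a^2(\cos\varphi+\vartheta)/3$. Averaging over $\varphi$ gives Eq.~\ref{eq:dual}, with $\tau=a^2/(\Delta^2+4a^2)$. The other independent elements of $Q$ vanish at this order. For an ellipticity $\xi$ and no tilt, the eigenvalues of $Q$ are $0$ and $\pm(\tau/3)\sin2\xi$, so Eq.~\ref{eq:floor} is attained.

The experiment used $(\Omega_\sigma,\Delta_\sigma,\Omega_\pi,\Delta_\pi)=(12.97,12,11.5,16)$~MHz~\cite{shi2026}. Equation~\ref{eq:param} with $L_k=0$ and $a_k=\Omega_k/2$ gives $E=4.23$~MHz, $s_\sigma^2=0.160$ and $s_\pi^2=0.081$. Equation~\ref{eq:Pideal} then gives $\tau=0.156$.

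\subsection{Proof of Result 3}

Following the strategy of Ref.~\cite{li2006}, we use commutators to generate polynomials in the unknown parameters. Define $A[\bm x]=\ketbra{\bm x}{g}-\ketbra{g}{\bm x}$. For any constant $\bm b\in\mathbb C^3$, a square pulse of arbitrarily short duration produces $e^{A[M\bm b]}$. Let $\Gamma$ be the closure, under uniform convergence on $\mathcal K$, of the group of finite products of these functions of $M$.

Let $\mathfrak g$ be the set of continuous anti-Hermitian functions $F(M)$ such that $e^{tF}\in\Gamma$ for all real $t$. It contains every $A[M\bm b]$ and is closed under uniform limits. It is also closed under real linear combinations and commutators, because the Trotter and group-commutator product formulas converge uniformly for bounded matrices.

Direct multiplication gives $[A[\bm x],A[i\bm x]]=2i(\ketbra{\bm x}-|\bm x|^2\ketbra g)$. Since $|\bm m_k|=1$, it follows that
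\begin{equation}
\sum_k\big[[A[\bm m_k],A[i\bm m_k]],A[\bm z]\big]=2A\big[i(MM^\dagger+3)\bm z\big].
\end{equation}
We start from $\bm z=M\bm b$ and iterate, absorbing the powers of $i$ into $\bm b$. This shows that $A[q(MM^\dagger)M\bm b]\in\mathfrak g$ for every real polynomial $q$.

On $\mathcal K$, the spectrum of $MM^\dagger$ lies in $[\sigma_0^2,3]$. By the Weierstrass theorem, polynomials approximate $x^{-1/2}$ uniformly on this interval. Because $(MM^\dagger)^{-1/2}M=U$, we conclude that
\begin{equation}
e^{A[U\bm b]}\in\Gamma\quad\text{for every }\bm b\in\mathbb C^3.
\label{eq:reach}
\end{equation}

Let $\bm f^{\,0}(t)$ be the target waveform. Divide its period into $n$ equal intervals, and let $\bm b_j=-i\int\bm f^{\,0}dt$ over interval $j$. As $n\to\infty$, the ordered products of the $e^{A[U\bm b_j]}$ converge to the target propagator, uniformly in time and in $U$.

By Eq.~\ref{eq:reach}, each factor can be approximated within $1/n^2$ on all of $\mathcal K$ by one finite pulse sequence. We apply that sequence during a fraction $1/n$ of its interval and leave the field off for the rest. The waveform is repeated with the same phase advance per period as the target. The resulting propagators converge to the target at $t=T$ and in $L^1[0,T]$, uniformly on $\mathcal K$. The continuity established in the first subsection then gives uniform convergence of $P$ and $C_6$, which proves Result 3.

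For the balanced target, take Eq.~\ref{eq:param} with $L_k=0$, $S=2L$, $s_k^2=1/3$ and a small nonresonant $\delta$. Equations~\ref{eq:cov}, \ref{eq:Pideal} and \ref{eq:C6} give $Q=0$ and $C_6>0.24\,C_d^2/L$ for every $U$.

\end{document}
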